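\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\asdimB}{\operatorname{asdim}_{\mathbf B}}
\newcommand{\AN}{\dim_{\mathrm{AN}}}
\newcommand{\ANB}{\dim_{\mathrm{AN}}^{\mathbf B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Borel Assouad--Nagata dimension of the Roller boundary and hyperfiniteness of boundary actions of cubulated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Roller compactification of a countable CAT(0) cube complex of dimension $D$ has Borel Assouad--Nagata dimension at most $D$. We also prove that when the complex is uniformly locally finite, every proper action of a finitely generated group induces an action of Borel asymptotic dimension at most $D$ on the Roller compactification. In particular, every geometric action on a CAT(0) cube complex induces a hyperfinite equivalence relation on the Roller boundary.
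\end{abstract}

\section{Introduction}

Borel asymptotic dimension, introduced by Conley, Jackson, Marks, Seward, and Tucker-Drob \cite{CJM23}, counts the Borel sets needed to cover a Borel graph so that each set breaks into uniformly bounded pieces at a given scale. For locally finite graphs, its finiteness implies hyperfiniteness. Asking that the pieces at scale $r$ have diameter $O(r)$ gives a finer invariant, the Borel version $\ANB$ of the Assouad--Nagata dimension $\AN$.

Two kinds of Borel graphs live on the Roller compactification $\R(X)$ of a countable CAT(0) cube complex $X$ of dimension $D$. The first is the median graph $G_{\R(X)}$. Wright \cite{Wri12} proved $\asdim X\le D$. Oyakawa \cite{Oya25a} carried out Wright's construction in a Borel way and proved $\asdimB(\R(X),G_{\R(X)})\le D$. These results do not provide linear control. The argument of Arzhantseva, Niblo, Wright, and Zhang \cite{ANWZ18} does give linear control on $X$, as observed in \cite{LSU25} (see also \cite{BCGO26}), but it loses the sharp bound on the dimension.

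The second is the Schreier graph of a group acting on $X$. Hyperfiniteness of the boundary action was proved for cubulated hyperbolic groups by Huang, Sabok, and Shinko \cite{HSS20}, and for virtually special actions by Oyakawa \cite{Oya25b}. Recently, Oyakawa \cite{Oya26} proved it for a class of actions on products of uniformly locally finite trees, using the theorem of Shinko, Weilacher, and Yu on commuting maps \cite{SWY26}. Actions of hyperbolic groups on their Gromov boundaries have finite Borel asymptotic dimension by \cite{NV25}.

In this paper we obtain sharp bounds for both graphs. We write $\partial X=\R(X)\setminus X$ for the Roller boundary.

\begin{thm}\label{thm:main}
Let $X$ be a countable CAT(0) cube complex, and equip $\R(X)$ with the graph $G_{\R(X)}$.
\begin{itemize}
\item[(1)] If $X$ has dimension $D\in\NN$, then $\ANB\R(X)\le D$ and $\ANB\partial X\le D-1$. The constants in the linear control depend only on $D$.
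\item[(2)] In any dimension, $\asdimB\R(X)=\asdim X$ and $\ANB\R(X)=\AN X$.
\end{itemize}
\end{thm}

Both bounds in (1) are attained by $\ZZ^D$. To our knowledge, the inequality $\AN X\le D$ is new even without measurability. Our proof does not use Wright's theorem.

\begin{thm}\label{thm:action}
Let a countable group $\Gamma$ act on a uniformly locally finite CAT(0) cube complex $X$ of dimension $D$.
\begin{itemize}
\item[(1)] If every vertex stabilizer has finite orbits in $\R(X)$, for instance if the action is proper, then the orbit equivalence relation of $\Gamma\curvearrowright\R(X)$ is hyperfinite.
\item[(2)] If $\Gamma$ is finitely generated and the action is proper, then $\asdimB(\Gamma\curvearrowright\R(X))\le D$. If moreover the vertex stabilizers have bounded order, then
\[\asdimB(\Gamma\curvearrowright\R(X))=\asdim\Gamma .\]
\end{itemize}
\end{thm}

All conclusions of Theorem \ref{thm:action} hold for geometric actions, and the action on $\R(X)$ need not be free. Part (1) contains \cite[Theorem 1.1]{Oya26} (see Remark \ref{rem:trees}). We do not know whether uniform local finiteness can be removed.

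Both theorems come from statements about Borel median graphs. Such a graph is \emph{oriented} if a point of the Roller compactification of each component is chosen in a Borel way (Definition \ref{def:oriented}). The following extends \cite[Proposition 1.2]{Oya25a}, which gives $\asdimB\le D$ in case (a).

\begin{prop}\label{prop:median}
Let $G$ be a countable Borel median graph on $Y$ whose components have dimension at most $D$. Suppose that either
\begin{itemize}
\item[(a)] the connectedness relation of $G$ is smooth, or
\item[(b)] $G$ is oriented and has bounded degree.
\end{itemize}
Then $\ANB(Y,G)\le D$, with a constant depending only on $D$.
\end{prop}

Neither hypothesis in (b) can be dropped, even for forests. The free part of the Bernoulli shift of $F_2$ has bounded degree and is not hyperfinite. The shift graph on the infinite subsets of $\NN$ is oriented and locally finite, but it has infinite Borel chromatic number \cite{KST99}, hence infinite Borel asymptotic dimension.

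The strategy is as follows. As in \cite{ANWZ18}, we study spheres in the $\ell^\infty$-metric by induction on $D$. We divide a sphere into strata. On the $j$-th stratum, a point is described by $j-1$ real parameters and a point of a complex of dimension $D-j$. The technique of Brodskiy, Dydak, Levin, and Mitra \cite{BDLM08} lets us assemble the strata without extra sets. In the oriented case, we borrow from \cite{SWY26} the idea of running a local algorithm far along a forward orbit. Here the orbit is a normal cube path, and the algorithm may give different outputs at nearby starting points. The key observation is that this only happens when the path follows a hyperplane for a long time, where induction on $D$ applies again.

Section \ref{sec:prelim} collects definitions and lemmas on covers. Section \ref{sec:linear} proves linear control for a single complex. Section \ref{sec:oriented} shows that quotients of oriented Borel median graphs of bounded degree have finite Borel asymptotic dimension, and Section \ref{sec:stab} makes this bound sharp. Section \ref{sec:proofs} proves the results stated above.

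\section{Preliminary}\label{sec:prelim}

\subsection{CAT(0) cube complex}

We identify a CAT(0) cube complex $X$ with its vertex set, which is a median graph. It is \emph{uniformly locally finite} if this graph has bounded degree. A point $\xi\in\R(X)$ is a choice of a halfspace $\xi(h)$ for each hyperplane $h$ such that any two chosen halfspaces intersect. In the product topology, $X$ is dense in $\R(X)$. The graph $G_{\R(X)}$ joins two points when they differ on exactly one hyperplane. Its components are median graphs, in which distance is the number of hyperplanes on which two points differ.

Let $d_1$ be the graph metric of $X$. Let $d$ be the $\ell^\infty$-metric, that is, the path metric obtained by joining any two vertices of a common cube. Let $h^{(0)}$ be the set of vertices \emph{adjacent} to $h$, meaning the endpoints of edges dual to $h$. We use the following standard facts (see \cite{Sag95,Rol98,NR98} and \cite[Section 4]{ANWZ18}).
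\begin{itemize}
\item[(C1)] The dimension $D$ is the largest number of pairwise crossing hyperplanes. The distance $d(x,y)$ is the largest number of pairwise non-crossing hyperplanes separating $x$ and $y$. Hence $d\le d_1\le Dd$, and $d$-balls are convex.
\item[(C2)] A nonempty convex set $C$ is a median graph and has a gate map $g\colon X\to C$. A hyperplane separates $x$ from $g(x)$ if and only if it separates $x$ from $C$. It separates $g(x)$ from $g(y)$ if and only if it crosses $C$ and separates $x$ from $y$. So $g$ is $1$-Lipschitz and $d(x,g(x))=d(x,C)$.
\item[(C3)] Halfspaces and the sets $h^{(0)}$ are convex. Any other hyperplane crossing $h^{(0)}$ crosses $h$. If $v\notin h^{(0)}$, then another hyperplane separates $v$ from the halfspace of $h$ not containing $v$.
\end{itemize}
In Sections \ref{sec:linear}--\ref{sec:stab} we use the metric $d$. By (C1), this affects only constants.

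\subsection{Controlled covers}

All metrics take values in $\NN\cup\{0,\infty\}$. An \emph{$r$-chain} is a finite sequence whose steps have length at most $r$, and the \emph{$r$-components} of a set are its classes under $r$-chains.

\begin{defn}
Let a group $H$ act on a set $Z$ preserving a pseudo-metric $d$. An $H$-invariant set $U$ is \emph{$(r,R)$-controlled} (modulo $H$) if, whenever $x$ and $y$ are joined by an $r$-chain in $U$, we have $d(x,\gamma y)\le R$ for some $\gamma\in H$. An \emph{$(n,r,R)$-cover} is a cover by $n$ such sets. If no group is mentioned, $H$ is trivial. We say that $\asdim Z\le n$ \emph{with control $F$} if $Z$ has an $(n+1,r,F(r))$-cover for every $r\in\NN$. We write $\AN Z\le n$ if $F$ can be taken linear. Controls are assumed nondecreasing, with $F(r)\ge r$.
\end{defn}

Covers of $Z$ modulo $H$ are the same as covers of $Z/H$ with the metric $\bar d(x,y)=\min_\gamma d(x,\gamma y)$. We also apply the definition to a pair $(d,e)$ of invariant pseudo-metrics. Then $r$ and $R$ are pairs, inequalities are read coordinatewise, and one element $\gamma$ must serve for both coordinates. The next two lemmas are versions of lemmas in \cite{BDLM08}. The second goes back to Kolmogorov and Ostrand.

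\begin{lem}\label{lem:union}
For one pseudo-metric or a pair, let $U_j$ be $(r_j,R_j)$-controlled for $1\le j\le m$, where $r_j\le R_j$ and $5R_j\le r_{j+1}$. Then $\bigcup_jU_j$ is $(r_1,3R_m)$-controlled.
\end{lem}

\begin{proof}
By induction, $\bigcup_{j<m}U_j$ is $(r_1,3R_{m-1})$-controlled. Take an $r_1$-chain in $\bigcup_jU_j$. Replace each maximal subchain outside $U_m$ by one step of length at most $3R_{m-1}$, translating the rest of the chain by an element of $H$. The points of $U_m$ now form an $r_m$-chain, since $3R_{m-1}+2r_1\le r_m$. So the endpoints are within $R_m+2(3R_{m-1}+r_1)\le3R_m$ modulo $H$.
\end{proof}

\begin{lem}\label{lem:ostrand}
Let $m>n$. If $Z$ has an $(n+1,3^mr,R)$-cover, then it has an $(m,r,R+3^mr)$-cover in which every point lies in at least $m-n$ sets.
\end{lem}

\begin{proof}
Suppose that $U_1,\dots,U_k$ are $(3s,R')$-controlled and cover every point at least $k-n\ge1$ times. Their $s$-neighborhoods $U_i'$ are $(s,R'+2s)$-controlled. Let $U'_{k+1}$ consist of the points lying in exactly $k-n$ of $U'_1,\dots,U'_k$. Such a point lies in $U_i$ for the same indices $i$, so two such points within distance $s$ have the same indices. Thus an $s$-chain in $U'_{k+1}$ lies in a single $U_i$. The $k+1$ new sets cover every point at least $k+1-n$ times. Repeat this $m-n-1$ times.
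\end{proof}

\begin{rem}\label{rem:index}
If $H'\le H$ has index at most $k$, then a set that is $(r,R)$-controlled modulo $H$ is $(r,k(2R+r))$-controlled modulo $H'$. Indeed, the image of an $r$-chain in $Z/H'$ is covered by $k$ balls of radius $R$.
\end{rem}

\subsection{Descriptive set theory}

A \emph{Borel metric space} is a standard Borel space with a Borel metric $\rho$ whose finite-distance relation $E_\rho$ has countable classes. Requiring covers to be Borel defines $\asdimB$ and $\ANB$. For an action of a finitely generated group, $\asdimB$ refers to the Schreier graph. A countable Borel equivalence relation is \emph{smooth} if it has a Borel transversal, and then its quotient is standard Borel. It is \emph{hyperfinite} if it is an increasing union of finite Borel equivalence relations.

By the Luzin--Novikov theorem \cite[Theorem 18.10]{Kec95}, quantifying over a countable class preserves Borelness, and choices from nonempty countable sections of a Borel set can be made Borel. We use this without comment. We also use the following results.
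\begin{itemize}
\item[(B1)] A Borel graph of degree less than $q$ has a Borel proper $q$-coloring \cite{KST99}.
\item[(B2)] If $\rho$ has finite balls and finite Borel asymptotic dimension, then $E_\rho$ is hyperfinite \cite[Theorem 1.7]{CJM23}.
\item[(B3)] A countable Borel equivalence relation that Borel reduces to a hyperfinite one is hyperfinite \cite{DJK94}.
\end{itemize}

\begin{lem}\label{lem:compact}
A metric space has an $(n,r,R)$-cover if all its finite subsets do. A Borel metric space with $E_\rho$ smooth has a Borel $(n,r,R)$-cover if each class has an $(n,r,R)$-cover.
\end{lem}

\begin{proof}
Call an $n$-coloring good if its color classes are $(r,R)$-controlled. Failure is witnessed by a finite chain, so the first claim follows by compactness. For the second, use a Borel transversal to enumerate each class in a Borel way, and take the lexicographically least good coloring of each class. A coloring of an initial segment extends to a good coloring if and only if it has a good extension to every longer finite initial segment. This condition is Borel, hence so is the chosen coloring.
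\end{proof}

The next two lemmas are single-scale forms of \cite[Lemma 3.1 and Theorem 4.2]{CJM23}.

\begin{lem}\label{lem:mult}
Let $\pi$ be a map on a metric space $Z$ whose fibers have diameter at most $R$. If $|\pi(B(x,Lr))|\le L$ for all $x$, then $Z$ has an $(L,r,R+2Lr)$-cover. The cover is Borel if $Z$ and $\pi$ are.
\end{lem}

\begin{proof}
Put $S_j(x)=\pi(B(x,jr))$. Color $x$ by the least $j$ with $S_j(x)=S_{j+1}(x)$, so that $0\le j<L$. If $x,y$ have color $j$ and $d(x,y)\le r$, then $S_j(x)\subset S_{j+1}(y)=S_j(y)$, and symmetrically. So the nonempty set $S_j$ is constant along $r$-chains of color $j$.
\end{proof}

\begin{lem}\label{lem:reduce}
Let $\asdim Z\le m$ with control $F_0$. Given $r$ and a control $F$, set $r_0=r$, $r_{j+1}=5F(r_j)$, and $R=F_0(r_m)$. Let $A\subset Z$, and suppose that every subset of $A$ of diameter at most $R$ has $\asdim\le n$ with control $F$. Then $A$ has an $(n+1,r,3F(r_m))$-cover. This cover can be taken Borel if $Z$ is a Borel metric space with finite balls, and $A$ and the given covers of $Z$ are Borel.
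\end{lem}

\begin{proof}
Take an $(m+1,r_m,R)$-cover $A_0,\dots,A_m$ of $A$. Give each $r_m$-component of $A_j$ an $(n+1,r_j,F(r_j))$-cover. Together these form such a cover $U_{j,0},\dots,U_{j,n}$ of $A_j$. In the Borel case the components are finite, so Lemma \ref{lem:compact} makes this cover Borel. Apply Lemma \ref{lem:union} to $U_{0,i},\dots,U_{m,i}$ for each $i$.
\end{proof}

\section{Linear control for a CAT(0) cube complex}\label{sec:linear}

The goal of this section is the following theorem. The group $H$ is needed only for Theorem \ref{thm:action}.

\begin{thm}\label{thm:linear}
For every $D\ge0$ there is $c_D\in\NN$ with the following property. If $X$ is a CAT(0) cube complex of dimension at most $D$ and a group $H$ acts on $X$ fixing a vertex $o$, then $\asdim X/H\le D$ with control $r\mapsto c_Dr$.
\end{thm}

We use induction on $D$, the case $D=0$ being trivial. Let $D\ge1$ and put $b(x)=d(o,x)$. In this section, covers are taken modulo $H$, and $c,c'$ denote positive integers depending only on $D$. We first show that annuli need only $D$ sets.

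\begin{lem}\label{lem:annulus}
For all $k\ge0$ and $s\in\NN$, the set $S=\{x\mid k\le b(x)\le k+s\}$ has a $(D,s,cs)$-cover.
\end{lem}

\begin{proof}
Put $a_j=(5D(D+1))^{D-j}s$ for $0\le j\le D$. If $k\le a_0$, then $S$ has diameter at most $2(a_0+s)$ and we are done. Otherwise, let $C=B(o,k-a_0)$, with gate map $g$. For $x\in S$ we have $a_0\le d(x,C)\le a_0+s$.

\emph{Step 1: weights.} Let $\A$ be the set of hyperplanes dual to an edge with exactly one endpoint in $C$. For $h\in\A$, let $h^-$ be the halfspace containing $C$ and $h^+$ the other one. Define
\[w_h(x)=d(x,h^-),\qquad e(x,y)=\max_{h\in\A}|w_h(x)-w_h(y)|.\]
Then $e$ is an $H$-invariant pseudo-metric and $e\le d$.

If $w_h(x)>0$, then $h$ is adjacent to $g(x)$. Otherwise, by (C3), another hyperplane separates $g(x)$ from $h^+\ni x$. By (C2) it separates $C$ from $h^+$, which is impossible because an edge dual to $h$ joins these sets. Hyperplanes that are adjacent to $g(x)$ and separate it from $x$ cross pairwise. So at most $D$ weights of $x$ are positive. List the weights as
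\[m_1(x)\ge\dots\ge m_D(x)\ge m_{D+1}(x)=0,\]
padding with zeros. Each $m_l$ is $H$-invariant and $1$-Lipschitz for $e$.

We have $m_1(x)=d(x,C)$ for $x\in S$. The inequality $\le$ follows from $C\subset h^-$. Conversely, in a longest nested family separating $g(x)$ from $x$, the member $h$ nearest to $g(x)$ is adjacent to $g(x)$. So $h\in\A$ and $w_h(x)\ge d(x,C)$.

\emph{Step 2: strata.} For $1\le j\le D$, let $S_j$ be the set of $x\in S$ for which $j$ is the largest index with $m_j(x)\ge a_{j-1}$. These sets partition $S$. For $x\in S_j$, the set
\[\sigma(x)=\{h\in\A\mid w_h(x)\ge a_{j-1}\}\]
has exactly $j$ elements, and all other weights of $x$ are less than $a_j$. Since $a_{j-1}\ge2a_j$, the set $\sigma(x)$ is constant along chains in $S_j$ whose $e$-steps are at most $a_j$. For $i\in\ZZ/D\ZZ$, put
\[V_{j,i}=\{x\in S_j\mid \lfloor m_l(x)/a_j\rfloor\not\equiv i \ (\mathrm{mod}\ D)\text{ for }2\le l\le j\}.\]
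Each point of $S_j$ lies in at least $D-j+1$ of these sets.

Consider a chain in $V_{j,i}$ with $e$-steps at most $a_j$, and let $\sigma$ be the value of $\sigma(x)$ along it. Each of $m_1,\dots,m_j$ stays in an interval of length $Da_j$. For $m_1$ this holds because $s\le a_j$. For $h\in\sigma$, the weight $w_h$ moves within the union of these $j$ intervals by steps of size at most $a_j$. Hence
\begin{equation}\label{eq:var}
w_h\text{ varies by at most }D(D+1)a_j=a_{j-1}/5\text{ along the chain.}
\end{equation}

\emph{Step 3: fibers.} Fix a scale $u_j\in\NN$, to be chosen below. For $\sigma=\sigma(x)$ with $x\in S_j$, put $C_\sigma=C\cap\bigcap_{h\in\sigma}h^{(0)}$. This set contains $g(x)$ and is convex. It has dimension at most $D-j$ by (C3). The setwise stabilizer $H_\sigma$ of $\sigma$ fixes the gate of $o$ in $C_\sigma$.

By the induction hypothesis and Lemma \ref{lem:ostrand}, there are $H_\sigma$-invariant sets $W_{\sigma,i}$, $i\in\ZZ/D\ZZ$, that cover $C_\sigma$ at least $j$ times and are $(u_j,c'u_j)$-controlled modulo $H_\sigma$. By Remark \ref{rem:index}, after enlarging $c'$ they are also $(u_j,c'u_j)$-controlled modulo the pointwise stabilizer $H^0_\sigma$ of $\sigma$. Choose these sets for one $\sigma$ in each $H$-orbit, and translate them. The sets
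\[U_{j,i}=\{x\in V_{j,i}\mid g(x)\in W_{\sigma(x),i}\}\]
are $H$-invariant. They cover $S_j$, because $(D-j+1)+j>D$.

Let $x,y$ be joined by a $(u_j,a_j)$-chain in $U_{j,i}$ for the pair $(d,e)$. Then $\sigma$ is constant along the chain, and the gates form a $u_j$-chain in $W_{\sigma,i}$. So some $\gamma\in H^0_\sigma$ satisfies $d(g(x),\gamma g(y))\le c'u_j$. It follows that
\[d(x,\gamma y)\le R_j:=c'u_j+2(a_0+s).\]
We have $w_h(\gamma y)=w_h(y)$ for $h\in\sigma$, while $w_h(x),w_h(\gamma y)<a_j$ for $h\notin\sigma$. By \eqref{eq:var}, $e(x,\gamma y)\le a_{j-1}/5$. Thus $U_{j,i}$ is $\big((u_j,a_j),(R_j,a_{j-1}/5)\big)$-controlled.

\emph{Step 4: assembling.} Choose $u_D=s$ and $u_{j-1}=5R_j$. Apply Lemma \ref{lem:union} to $U_{D,i},\dots,U_{1,i}$, in this order. Since $e\le d$, every $s$-chain for $d$ is an $(s,s)$-chain for $(d,e)$. So $\bigcup_jU_{j,i}$ is $(s,3R_1)$-controlled for $d$. Finally, $R_1/s$ depends only on $D$.
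\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We use the Hurewicz argument of \cite{BDLM08}. Given $r$, put $a_1=r$, $a_2=5Dr$, and $e(x,y)=|b(x)-b(y)|$. Let $S^k=\{x\mid ka_2\le b(x)<(k+1)a_2\}$. By Lemmas \ref{lem:annulus} and \ref{lem:ostrand}, for every $u\ge a_2$ the set $S^k$ has a $(D+1,u,c'u)$-cover in which every point lies in at least two sets.

Put $u_1=a_2$ and $u_2=5c'u_1$. For $j\in\{1,2\}$ and $k\equiv j\pmod 2$, let $(W^k_i)_{i\in\ZZ/(D+1)\ZZ}$ be such a cover of $S^k$ at scale $u_j$. Define
\[U_{j,i}=\bigcup_{k\equiv j\ (\mathrm{mod}\ 2)}\{x\in W_i^k\mid\lfloor b(x)/a_j\rfloor\not\equiv i\ (\mathrm{mod}\ D+1)\}.\]
The congruence excludes only one index for each point, so these sets cover $X$. A chain in $U_{j,i}$ with $e$-steps at most $a_j$ stays in one $S^k$, and $b$ varies along it by at most $Da_j$. So $U_{j,i}$ is $\big((u_j,a_j),(c'u_j,Da_j)\big)$-controlled for $(d,e)$. By Lemma \ref{lem:union} and $e\le d$, the set $U_{1,i}\cup U_{2,i}$ is $(r,3c'u_2)$-controlled for $d$. The ratio $u_2/r$ depends only on $D$.
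\end{proof}

\section{Oriented Borel median graphs}\label{sec:oriented}

\begin{defn}\label{def:oriented}
An \emph{orientation} of a CAT(0) cube complex $X$ is a point $\xi\in\R(X)$. We put $h^-=\xi(h)$, let $h^+$ be the other halfspace, and direct the edges dual to $h$ toward $h^-$. A \emph{countable Borel median graph} is a Borel graph whose components are countable median graphs. It is \emph{oriented} if each component has an orientation and the resulting set of directed edges is Borel.
\end{defn}

An orientation restricts to every convex subset. Fix an oriented complex $X$ of dimension at most $D$. Write $k<h$ if $h^+\subsetneq k^+$, and define
\[P_x=\{h\mid x\in h^+\},\qquad \delta_x(h)=d(x,h^-),\qquad I_x=\{y\in X\mid P_y\subset P_x\}.\]
The set $P_x$ is downward closed, and any two of its elements are comparable or cross. The hyperplanes separating $x$ and $y$ are those in $P_x\triangle P_y$.

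We call $\delta_x(h)$ the \emph{depth} of $h$. It is $1$-Lipschitz in $x$. For $h\in P_x$, it is the largest size of a totally ordered subset of $P_x$ with least element $h$, by (C1) and (C2). Hence at most $D$ hyperplanes have any given depth $t\ge1$, and each hyperplane of depth $t+1$ lies below one of depth $t$.

The maps $f_t$ below follow the normal cube path \cite{NR98} toward $\xi$.

\begin{lem}\label{lem:flow}
For $x\in X$ and $t\ge0$, there is a vertex $f_tx$ with $P_{f_tx}=\{h\mid\delta_x(h)>t\}$. Moreover, the following hold.
\begin{itemize}
\item[(1)] $d(x,f_tx)\le t$, and $f_t$ is $1$-Lipschitz.
\item[(2)] If $d(x,y)\le u\le t$, then $P_{f_{t+u}y}\subset P_{f_tx}\subset P_{f_{t-u}y}$. In particular, $f_tx$ lies in every convex set containing $f_{t+u}y$ and $f_{t-u}y$.
\item[(3)] There is $\nu=\nu(D)$ such that, for every $\rho\in\NN$, a subset of $I_x$ with diameter at most $4\rho$ and pairwise distances greater than $\rho$ has at most $\nu$ points.
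\end{itemize}
\end{lem}

\begin{proof}
A maximal element of $P_x$ is adjacent to $x$. So we can cross the hyperplanes of depths $1,\dots,t$ in order of depth, and this defines $f_tx$. By (C1), $d(x,f_tx)\le t$.

Let $d(x,y)\le1$ and $t\ge1$. A hyperplane $h$ separating $f_tx$ and $f_ty$ satisfies $\{\delta_x(h),\delta_y(h)\}=\{t,t+1\}$. So all these hyperplanes lie in $P_x\cap P_y$ and have the same value of $\delta_x+\delta_y$. They are therefore incomparable and cross pairwise. Thus $d(f_tx,f_ty)\le1$, which proves (1).

Part (2) follows from $|\delta_x-\delta_y|\le u$. For (3), Dilworth's theorem splits $P_x$ into $D$ totally ordered sets $L_1,\dots,L_D$. The map $y\mapsto(|L_i\setminus P_y|)_i$ embeds $(I_x,d_1)$ isometrically in $(\ZZ^D,\ell^1)$. Now use (C1).
\end{proof}

\begin{prop}\label{prop:finite}
Let $Y$ be an oriented countable Borel median graph of dimension at most $D$ and degree at most $\Delta$. Let a countable group $\Gamma$ act on $Y$ by Borel automorphisms preserving directed edges, with smooth orbit equivalence relation. Then $\asdimB Y/\Gamma\le m$ with control $F$, where $m$ and $F$ depend only on $D$ and $\Delta$.
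\end{prop}

\begin{proof}
We use induction on $D$, the case $D=0$ being trivial. All covers are Borel and taken modulo $\Gamma$. All numerical choices depend only on $D$, $\Delta$, and the scale.

\emph{Step 1: paths that follow a hyperplane.} Let $Y'$ be the set of directed edges of $Y$, two being adjacent if they are opposite sides of a square. The map sending an edge to its head identifies the component of $Y'$ given by $h$ with the convex set $h^{(0)}\cap h^-$. So $Y'$ is an oriented Borel median graph of dimension at most $D-1$ and degree at most $\Delta$. The action on $Y'$ is smooth, since the head map is equivariant and finite-to-one. By induction, $Y'/\Gamma$ has Borel covers at all scales by a fixed number $m'$ of sets. Put $L=\Delta m'$.

For $a<a'$, let $Z(a,a')$ be the set of $x\in Y$ for which some hyperplane $h$ satisfies $f_ax,f_{a'}x\in h^{(0)}\cap h^-$. We call such an $h$ a witness for $x$. We claim that
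\begin{equation}\label{eq:follow}
Z(a,a+2Ls)\text{ has an $(L,s,R)$-cover, for some $R=R(a,s)\ge s$.}
\end{equation}
Put $u=Ls$, $p=a+u$, and $Z=Z(a,a+2u)$. Take an $(m',2u,R')$-cover of $Y'/\Gamma$, and call the $2u$-components of its members \emph{cells}. A ball of radius $u$ meets at most $m'$ cells. For each orbit $\Gamma y\subset Z$, choose in a Borel way a cell $\pi(\Gamma y)$ containing the orbit of an edge that has head $f_py$ and is dual to a witness for $y$. The fibers of $\pi$ have diameter at most $R'+2p$.

Let $x,y\in Z$ with $d(x,y)\le u$, and let $h$ be a witness for $y$. By Lemma \ref{lem:flow}, $f_px\in h^{(0)}\cap h^-$ and $d(f_px,f_py)\le u$. So the edge dual to $h$ at $f_py$ is within distance $u$ in $Y'$ of one of the at most $\Delta$ edges with head $f_px$. Hence $\pi$ takes at most $L$ values on a ball of radius $u$. Lemma \ref{lem:mult} gives \eqref{eq:follow}.

\emph{Step 2: a local algorithm.} Fix $r$ and put $\rho=\nu r$. By (B1), there is a $\Gamma$-invariant Borel map $\phi\colon Y\to\{1,\dots,q\}$ such that points of the same color within distance $4\rho$ lie in the same orbit. For each $x$, define $J_x\subset I_x$ by recursion on the color: a point $y\in I_x$ belongs to $J_x$ if and only if no $z\in J_x$ satisfies $\phi(z)<\phi(y)$ and $d(y,z)\le\rho$. Then:
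\begin{itemize}
\item[(i)] Every point of $I_x$ is within distance $\rho$ of $J_x$.
\item[(ii)] Each set $J_x\cap B(v,2\rho)$ meets at most $\nu$ orbits. Indeed, points of $J_x$ within distance $\rho$ have the same color and hence the same orbit, so Lemma \ref{lem:flow}(3) applies.
\item[(iii)] The set $J_x\cap B(v,2\rho)$ depends only on $I_x\cap B(v,(q+1)\rho)$.
\end{itemize}
Put $T=(q+2)\rho$. For an integer $t$ to be chosen in Step 3, let
\[Z_0=\{x\in Y\mid I_x\cap B(f_tx,T)\subset I_{f_\rho x}\}.\]
For $x\in Z_0$, let $\pi(x)$ be the orbit of least color meeting $J_x\cap B(f_tx,\rho)$. This map is well defined by (i), and it is Borel and $\Gamma$-invariant. Its fibers in $Z_0/\Gamma$ have diameter at most $2(t+\rho)$.

Let $x,y\in Z_0$ with $d(x,y)\le\rho$, and put $v=f_tx$. By Lemma \ref{lem:flow}, we have $d(v,f_ty)\le\rho$, $I_{f_\rho x}\subset I_y$, and $I_{f_\rho y}\subset I_x$. So the definition of $Z_0$ implies that $I_x$ and $I_y$ agree on $B(v,T-\rho)$. By (iii), $J_x$ and $J_y$ agree on $B(v,2\rho)$. Hence $\pi(y)$ is one of the at most $\nu$ orbits meeting $J_x\cap B(v,2\rho)$. By Lemma \ref{lem:mult}, $Z_0$ has a $(\nu,r,2t+4\rho)$-cover.

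\emph{Step 3: the remaining points.} Put $M=DT$, which does not depend on $t$. Starting from $t_0=\rho$ and $s_1=r$, define for $1\le i\le M$
\[t_i=t_{i-1}+2Ls_i,\qquad R_i=R(t_{i-1},s_i),\qquad s_{i+1}=5R_i,\]
and let $t=t_M$. By \eqref{eq:follow} and Lemma \ref{lem:union}, the set $\bigcup_{i=1}^MZ(t_{i-1},t_i)$ has an $(L,r,3R_M)$-cover. We show that it contains $Y\setminus Z_0$. This will finish the proof, with $m+1=\nu+L$.

Let $x\notin Z_0$, and take $z\in I_x\cap B(f_tx,T)$ with $z\notin I_{f_\rho x}$. Below, depth means $\delta_x$. The set $Q=P_z\setminus P_{f_tx}$ has at most $M$ elements, and one of them has depth at most $t_0$. So for some $i$, no element of $Q$ has depth in $(t_{i-1},t_i]$. Among the elements of $Q$ of depth at most $t_{i-1}$, let $h$ be a deepest one.

Let $p\in\{t_{i-1},t_i\}$. Then $f_px\in h^-$. Suppose that $f_px\notin h^{(0)}$. By (C3), some $k\ne h$ separates $f_px$ from $h^+\ni x$. Then $k\in P_x\setminus P_{f_px}$ and $k<h$. Since $P_z$ is downward closed, $k\in Q$. But $\delta_x(h)<\delta_x(k)\le t_i$, contrary to the choice of $i$ and $h$. Hence $x\in Z(t_{i-1},t_i)$.
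\end{proof}

\section{Quotient by the stabilizer of a Roller point}\label{sec:stab}

Each component of $Y/\Gamma$ in Proposition \ref{prop:finite} has the form $X/H$, where $H$ fixes a point of $\R(X)$. In this section we find the sharp bound for these quotients. The first lemma is an $\ell^\infty$-version of Caprace's description of such groups in the appendix of \cite{CFI16}.

\begin{lem}\label{lem:series}
Let $X$ have dimension at most $D$, and let a group $H$ act on $X$ fixing $\xi\in\R(X)$. There is a series $H\trianglerighteq H_0\trianglerighteq\dots\trianglerighteq H_k=K$ with $k\le D$ and $[H:H_0]\le D!$ such that the following hold.
\begin{itemize}
\item[(1)] For $i<k$, the group $H_{i+1}$ is the kernel of a homomorphism $\chi_i\colon H_i\to\ZZ$, and some $1$-Lipschitz map $b_i\colon X\to\ZZ$ satisfies $b_i(\gamma x)=b_i(x)+\chi_i(\gamma)$ for all $\gamma\in H_i$.
\item[(2)] $K$ is an increasing union of subgroups $K_t$, each of which fixes a vertex.
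\end{itemize}
\end{lem}

\begin{proof}
Orient $X$ by $\xi$ and fix $o\in X$. A \emph{ray} is a sequence of hyperplanes $\omega=(h_1>h_2>\cdots)$ such that, for some vertex $y$, we have $\delta_y(h_n)=n$ for all $n$. For any vertex $x$, the sequence $\delta_x(h_n)-n$ is bounded and eventually nondecreasing. Its eventual value $b_\omega(x)$ is a $1$-Lipschitz function of $x$.

For all large $t$, a given ray contains a hyperplane with $\delta_o=t$, and there are at most $D$ such hyperplanes. So among any $D+1$ rays, two share infinitely many hyperplanes. Their functions differ by a constant, because $b_\omega(x)-b_\omega(o)=\lim_n(\delta_x(h_n)-\delta_o(h_n))$. Thus there are $k\le D$ functions $b_\omega$ up to additive constants, represented by $b_0,\dots,b_{k-1}$. The group $H$ permutes these classes. Let $H_0$ be the kernel of this action. For $\gamma\in H_0$, the difference $b_i\circ\gamma-b_i$ is a constant $\chi_i(\gamma)$. Taking successive kernels gives (1).

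Let $\gamma\in K$, so that $b_\omega(\gamma o)=b_\omega(o)$ for every ray $\omega$. Consider $E=\{h\mid\delta_o(h)>\delta_{\gamma o}(h)\}$. If $h\in E$ and $h'>h$ satisfies $\delta_o(h')=\delta_o(h)-1\ge1$, then $h'\in E$. Indeed, otherwise $\delta_{\gamma o}(h)\ge\delta_{\gamma o}(h')+1\ge\delta_o(h)$. So if $E$ were infinite, K\"onig's lemma would give a ray $\omega$ in $E$, and then $b_\omega(o)>b_\omega(\gamma o)$.

Hence $E$ is finite. By symmetry, $\delta_o$ and $\delta_{\gamma o}$ agree on all but finitely many hyperplanes. Thus $\gamma f_po=f_p\gamma o=f_po$ for all large $p$. Let $K_t$ be the subgroup of $K$ fixing $f_po$ for all $p\ge t$. This gives (2).
\end{proof}

For proper metric spaces, Kasprowski \cite{Kas17} proved that quotients by finite groups have the same asymptotic dimension. We need a uniform bound on the control, so we include a proof.

\begin{lem}\label{lem:finitequot}
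Let a group $Q$ of order at most $N$ act isometrically on $Z$. If $\asdim Z\le n$ with control $F$, then $\asdim Z/Q\le n$ with a control depending only on $N,n,F$.
\end{lem}

\begin{proof}
Take an $(n+1,2u,F(2u))$-cover of $Z$. Send each orbit to a $2u$-component of a member of the cover that meets the orbit. This map takes at most $N(n+1)$ values on each $u$-ball of $Z/Q$. By Lemma \ref{lem:mult}, $\asdim Z/Q<N(n+1)$ with a control depending only on $N,n,F$. So Lemma \ref{lem:reduce} is available in $Z/Q$.

Let $Z_{k,\Lambda}$ be the invariant set of points $z$ such that $d(z,qz)\le\Lambda$ for at least $k$ elements $q\in Q$. We show by downward induction on $k$ that $\asdim Z_{k,\Lambda}/Q\le n$ for every $\Lambda$, with a control depending only on $N,n,F,\Lambda$. This suffices, since $Z_{1,0}=Z$. For $k>N$ the set is empty.

Given $r$, let $R$ be as in Lemma \ref{lem:reduce} for the control $u\mapsto F(u+\Lambda)$. Put $\Lambda'=\Lambda+3R$ and $A=Z_{k,\Lambda}\setminus Z_{k+1,\Lambda'}$. Lift a subset of $A/Q$ of diameter at most $R$ into a ball of radius $R$. If $x,y$ are two lifts and $d(x,qy)=\bar d(x,y)$, then $d(y,qy)\le3R$. Since $y\in A$, this forces $d(y,qy)\le\Lambda$. So $\bar d\le d\le\bar d+\Lambda$ on the lifts.

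By Lemma \ref{lem:reduce}, $A/Q$ has an $(n+1,r,R')$-cover for some $R'\ge r$. By induction, $Z_{k+1,\Lambda'}/Q$ has a controlled cover by $n+1$ sets at scale $5R'$. Merge the two covers by Lemma \ref{lem:union}.
\end{proof}

\begin{lem}\label{lem:cyclic}
Let a subgroup $Q\le\ZZ$ act isometrically on $Z$, and let $b\colon Z\to\ZZ$ be a $1$-Lipschitz map with $b(qz)=b(z)+q$. Suppose that $\asdim Z\le n$ with control $F$, and that $\asdim Z/Q\le m$ with control $F_0$. Then $\asdim Z/Q\le n$ with a control depending only on $n,m,F,F_0$.
\end{lem}

\begin{proof}
Given $r$, let $R$ be as in Lemma \ref{lem:reduce} for $F$, and put $\Lambda=3R$. Let $Z'$ be the invariant set of points $z$ with $d(z,qz)\le\Lambda$ for some $q\ne0$. As in the previous proof, subsets of $(Z\setminus Z')/Q$ of diameter at most $R$ lift isometrically to $Z$. So $(Z\setminus Z')/Q$ has an $(n+1,r,R')$-cover. By Lemma \ref{lem:union}, it remains to show that $\asdim Z'/Q\le n$ with a control depending only on $n,F,\Lambda$.

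Assume $Z'\neq\emptyset$. If $q\ne0$ and $d(z,qz)\le\Lambda$, then $|q|\le\Lambda$, so $q$ divides $N=\Lambda!$. Hence $N\in Q$, and the isometry $\tau$ given by $N$ moves every point of $Z'$ by at most $N\Lambda$. The set $Z'\cap b^{-1}([0,N))$ is a fundamental domain for $\langle\tau\rangle$ in $Z'$. If $x,y$ lie in it and $d(x,\tau^jy)\le u$, then $|j|N\le u+N$. Thus $d(x,y)\le u+(u+N)\Lambda$. It follows that $\asdim Z'/\langle\tau\rangle\le n$ with control $u\mapsto F(u+(u+N)\Lambda)$. Apply Lemma \ref{lem:finitequot} to $Q/N\ZZ$.
\end{proof}

\begin{prop}\label{prop:quot}
Let $X$ have dimension at most $D$ and degree at most $\Delta$. Let a countable group $H$ act on $X$ fixing a point of $\R(X)$.
\begin{itemize}
\item[(1)] $\asdim X/H\le D$, with a control depending only on $D$ and $\Delta$.
\item[(2)] Suppose that vertex stabilizers have order at most $N$. If an invariant set $A\subset X$ has $\asdim A\le n$ with control $F$, then $\asdim A/H\le n$ with a control depending only on $D,\Delta,N,n,F$.
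\end{itemize}
\end{prop}

\begin{proof}
In (1), put $A=X$ and $n=D$. Take the series of Lemma \ref{lem:series}. We first treat $A/K$. In (1), on any finite subset of $X$, the quotient distances for $K$ and $K_t$ agree when $t$ is large. So $\asdim X/K\le D$ with control $c_Dr$, by Theorem \ref{thm:linear} and Lemma \ref{lem:compact}. In (2), we have $|K|\le N$, and Lemma \ref{lem:finitequot} applies.

By Proposition \ref{prop:finite}, each $A/H_i\subset X/H_i$ has finite asymptotic dimension, with a bound and a control depending only on $D$ and $\Delta$. So Lemma \ref{lem:cyclic}, with $Q=\chi_i(H_i)$, passes the bound $n$ from $A/H_{i+1}$ to $A/H_i$. Finally, Lemma \ref{lem:finitequot} passes it from $A/H_0$ to $A/H$. There are at most $D+1$ such steps, so the control is uniform.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:action}}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:median}]
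By Theorem \ref{thm:linear}, every component has $\asdim\le D$ with control $F(r)=c_Dr$ for the metric $d$. In case (a), apply Lemma \ref{lem:compact}. In case (b), Proposition \ref{prop:finite} with trivial $\Gamma$ gives $\asdimB Y<\infty$. Lemma \ref{lem:reduce} then gives $\asdimB Y\le D$. A second application, now with $m=D$, gives a Borel $(D+1,r,3c_D(5c_D)^Dr)$-cover for every $r$. By (C1), passing to the graph metric changes the constant by a factor of at most $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use graph metrics. We first show that every finite subset $B$ of a component of $\R(X)$ embeds isometrically in $X$. Let $\mathcal F$ be the finite set of hyperplanes on which two points of $B$ differ. For each $\eta\in B$, choose a vertex agreeing with $\eta$ on $\mathcal F$, and let $C$ be the convex hull of these vertices. Only finitely many hyperplanes cross $C$, and they include $\mathcal F$. Now choose a vertex agreeing with $\eta$ on all hyperplanes crossing $C$, and send $\eta$ to its gate in $C$. By (C2), this map is isometric.

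(1) The connectedness relation of $G_{\R(X)}$ is smooth by \cite[Theorem 1.1]{Oya25a}. The hyperplanes of $X$ labeling the edges of a cube in $\R(X)$ cross pairwise, since $X$ is dense. So every component has dimension at most $D$.

Consider a $j$-cube in $\partial X$ with labels $h_1,\dots,h_j$. Choose a cube of $X$ dual to the same hyperplanes. A boundary point differs from a vertex on infinitely many hyperplanes, so some further hyperplane $h$ separates the two cubes. By density, $h$ crosses every $h_i$. Hence $j\le D-1$. Now apply Proposition \ref{prop:median}(a) to $\R(X)$ and to $\partial X$.

(2) The inequalities $\ge$ hold because $X$ is a component of $\R(X)$. If $X$ is infinite dimensional, it contains an isometric copy of every finite subset of every $\ZZ^n$. By Lemma \ref{lem:compact}, all four invariants are then infinite. Otherwise the connectedness relation is smooth. By the first paragraph and Lemma \ref{lem:compact}, an $(n,r,R)$-cover of $X$ yields a Borel $(n,r,R)$-cover of $\R(X)$.
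\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:action}]
Let $Y=X\times\R(X)$, and join $(x,\xi)$ to $(x',\xi)$ when $x$ and $x'$ are adjacent. Orient the component $X\times\{\xi\}$ by $\xi$. This is an oriented Borel median graph of bounded degree, and the diagonal action of $\Gamma$ preserves directed edges. By hypothesis, the orbit equivalence relation has finite classes on each $\{x\}\times\R(X)$. Taking Borel transversals there, for one $x$ in each orbit of vertices, shows that it is smooth.

Fix $o\in X$ and define $\iota\colon\R(X)\to Y/\Gamma$ by $\iota(\xi)=\Gamma(o,\xi)$. Then
\begin{equation}\label{eq:dist}
\bar d(\iota(\xi),\iota(\eta))=\min\{d(o,\gamma o)\mid\gamma\eta=\xi\},\qquad\text{where }\min\emptyset=\infty.
\end{equation}

(1) By Proposition \ref{prop:finite} and (B2), the finite-distance relation of $Y/\Gamma$ is hyperfinite. By \eqref{eq:dist}, $\iota$ is a Borel reduction of the orbit equivalence relation to it. Apply (B3).

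(2) The Schreier distance between $\xi$ and $\eta$ is $\min\{|\gamma|\mid\gamma\eta=\xi\}$, where $|\gamma|$ is word length. By properness, this distance and \eqref{eq:dist} are each bounded by a function of the other. So Borel covers of $\iota(\R(X))$ pull back to Borel covers of the Schreier graph.

The components of $Y/\Gamma$ are the spaces $X/\Gamma_\xi$, where $\Gamma_\xi$ is the stabilizer of $\xi$. By Proposition \ref{prop:quot}(1), they have $\asdim\le D$ with a common control. Since $\asdimB Y/\Gamma<\infty$, Lemma \ref{lem:reduce} gives $\asdimB Y/\Gamma\le D$. This proves the first assertion.

Now suppose that the vertex stabilizers have bounded order. The orbit $\Gamma o\subset X$ is coarsely equivalent to $\Gamma$, so $n=\asdim\Gamma=\asdim\Gamma o$ is finite. The finite-distance classes of the Borel set $\iota(\R(X))$ are the spaces $\Gamma o/\Gamma_\xi$. Proposition \ref{prop:quot}(2) and Lemma \ref{lem:reduce} give $\asdimB\iota(\R(X))\le n$. Conversely, the Schreier graph of the orbit of $o\in\R(X)$ is coarsely equivalent to $\Gamma o/\Gamma_o$. As $\Gamma_o$ is finite, Remark \ref{rem:index} shows that this space has asymptotic dimension at least $n$.
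\end{proof}

\begin{rem}\label{rem:trees}
In \cite[Theorem 1.1]{Oya26}, $X$ is a product of uniformly locally finite trees, and every geodesic ray is assumed to have the same pointwise stabilizer as one of its initial segments. This assumption implies that of Theorem \ref{thm:action}(1). Indeed, given a vertex $o$ and $\xi\in\partial X$, take a geodesic ray from $o$ converging to $\xi$. By local finiteness, the stabilizer of each initial segment has finite index in $\Gamma_o$. One of these stabilizers fixes $\xi$, so the orbit $\Gamma_o\xi$ is finite. The orbits of $\Gamma_o$ in $X$ are finite by local finiteness as well.
\end{rem}

\end{document}
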